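# A short proof that complex curves in Stein domains have quasipositive boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayden proved that the boundary of a smooth, properly embedded complex curve in a Stein domain is transversely isotopic to a quasipositive braid in a positive allowable open book. We give a short direct proof. We construct one holomorphic function whose argument is a supporting open book in which the link is already braided. Quasipositivity then follows from the local models $x^2+y^2$ and $y=x^2$. The function is a sum of exponentials with random coefficients, chosen by the Lovász local lemma.

## 1. Introduction

Let $X$ be a Stein domain of complex dimension two. Its boundary $Y$ carries the contact structure $\xi$ of complex tangent lines. Let $\Sigma\subset X$ be a smooth, properly embedded complex curve. Thus $\Sigma$ is compact, possibly disconnected, and meets $Y$ transversely in the link $K=\partial\Sigma$.

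An open book $\theta:Y\setminus B\to S^1$ *supports* $\xi$ if $\xi$ has a contact form that is positive on $B$ and whose differential is a positive area form on the fibres of $\theta$. A link in $Y\setminus B$ is a *braid* if it is positively transverse to these fibres. A braid meets a page $F$ in a finite set $P$. Its *pointed monodromy* is the return map of the pair $(F,P)$, taken up to isotopy fixing $P$ and $\partial F$.

**Theorem.** *There is a holomorphic function $f$ on $X$ such that:*

1. *$\arg f$ is an open book on $Y$ supporting $\xi$;*
2. *$K$ is a braid in this open book;*
3. *its pointed monodromy is a product $H_1\cdots H_k\,D_1\cdots D_l$, where the $H_i$ are positive half-twists and the $D_j$ are positive Dehn twists along curves in $F\setminus P$ that are homologically nontrivial in $F$.*

In Hayden's terminology, $K$ is the closure of a quasipositive braid with respect to a positive allowable open book. The Theorem therefore contains [H, Theorem 1.1] and the sharper form stated immediately after it.

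### Previous results

Rudolph [R] showed that quasipositive links in $S^3$ bound complex curves in the ball. Boileau and Orevkov [BO] proved the converse using pseudoholomorphic curves. Hayden [H] treated all Stein domains, and his is the only proof of the general case that I know. A subcritical case was announced by Baykur, Etnyre, Hedden, Kawamuro and Van Horn-Morris; see the introduction of [H]. More recently, Breen, Roy and Wang [BRW] extended the Boileau–Orevkov theorem to products of surfaces with a planar factor. Aranda, Cahn, Roy and Zhang [ACRZ] used Hayden's theorem to obtain diagrams of complex curves.

Hayden argues by induction over the critical points of a plurisubharmonic function on both $\Sigma$ and $X$. His proof uses:

- the transverse Alexander and Markov theorems for arbitrary open books;
- a comparison of characteristic and open book foliations on singular surfaces;
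- Stein handle decompositions and Legendrian surgery;
- stabilization of open books to put Legendrian knots on pages.

### What is new

The proof below uses none of these tools and has no induction. Its inputs are the theorems of Sard and Ehresmann, the Picard–Lefschetz description of monodromy, and the following elementary fact.

**Local lemma** ([EL]; see [AS, Corollary 5.1.2]). *Consider finitely many events, each of probability at most $\kappa$. Suppose each event is independent of the family that remains after deleting a suitable set of at most $n$ events, itself included. If $e\kappa n\le1$, then with positive probability none of the events occurs.*

The conclusion is also stronger than Hayden's: $K$ is not isotoped, and the open book is the argument of a holomorphic function on the given domain. As in [H, Theorem 1.1], the open book is part of the conclusion. We do not reprove the separate theorems of [H] on ascending surfaces or prescribed open books, such as the disc open book of $S^3$.

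The use of sums of peak functions comes from Donaldson [D]. For $\Sigma=\emptyset$, the Proposition below is essentially a theorem of Giroux and Pardon [GP, Theorems 1.6 and 1.7], and Mohsen [Mo] proved related transversality results along real submanifolds. We do not use these results. Their proofs rely on a quantitative Sard theorem and Donaldson's iteration, which we replace with a volume count and the local lemma. I have not seen this shortcut elsewhere. In Section 4, the half-twist model is Rudolph's [R], the flow argument is Milnor's [Mi], and the rescaling of the contact form is an idea of Giroux used in [CNP].

## 2. Adapted functions

In the introduction of [H], a Stein domain is the transverse intersection of a closed complex surface in $\mathbb C^N$ with a closed ball. We allow the ball to be any compact, smoothly bounded, strongly convex domain $\Omega$. This also covers the intrinsic definition, as a regular sublevel set of an exhausting strictly plurisubharmonic function. Indeed, Fornæss's embedding theorem [F] says that such a set embeds holomorphically in some $\Omega$, meeting $\partial\Omega$ transversely and exactly along its own boundary. This is our only use of that theorem.

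So let $X\subset\Omega=\{\rho\le0\}$ and $Y=X\cap\partial\Omega$, where $\rho$ is a smooth defining function whose real Hessian is positive definite on $\Omega$. Put $\gamma=2\partial\rho$. Thus $\gamma_z$ is the complex-linear form on $\mathbb C^N$ with real part $d\rho_z$. For the unit ball one can take $\rho=(|z|^2-1)/2$ and $\gamma_z(w)=\sum\bar z_iw_i$. Taylor's formula gives constants $c,C>0$ with

$$
\rho(z)-C|z-p|^2\ \le\ \operatorname{Re}\gamma_p(z-p)\ \le\ -c|z-p|^2
\qquad(p\in Y,\ z\in X). \tag{1}
$$

On $TY$ we have $\gamma=i\alpha$, where $\alpha$ is the usual contact form for $\xi$.

Choose a vector field $w$ on $X$ that is tangent to $\Sigma$ and points outward along $Y$. Choose an open collar $U$ of $Y$ in $X$ with $d\rho(w)>0$ on $\overline U$, and set $\nu=w/\gamma(w)$ there. Since $TX$ and $T\Sigma$ are complex, $\nu$ is a vector field on $\overline U$ tangent to $\Sigma$, and

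$$\gamma(\nu)=1.$$

Along $Y$, the field $\nu$ points outward, $i\nu$ is tangent to $Y$, and $\alpha(i\nu)=1$. Along $K$, the field $i\nu$ is a positive tangent vector to $K$.

**Definition.** A holomorphic function $f$ on $\mathbb C^N$ is *adapted* if:

- **(A)** every $y\in Y$ with $|f(y)|\le1$ satisfies $y\notin K$ and $df_y|_\xi\ne0$;
- **(B)** every $z\in X$ with $|f(z)|\ge1$ lies in $U$ and satisfies $\operatorname{Re}\big(df(\nu)/f\big)>0$.

**Proposition.** *Adapted functions exist.*

We prove this in Section 3 and deduce the Theorem in Section 4.

## 3. Proof of the Proposition

Condition (A) asks us to keep $f$ away from $0\in\mathbb C$ on the one-manifold $K$, and to keep $(f,df|_\xi)$ away from $0\in\mathbb C^2$ on the three-manifold $Y$. In each case the target has one more real dimension than the source. A random function is therefore unlikely to fail in any one small region, and the local lemma handles all the regions at once.

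Let $0<\varepsilon<1$. The letters $C$ and $L$ denote constants depending only on the data of Section 2. The value of $C$ may change from line to line.

### Step 1. A sum of peaks

Choose a maximal set $\Lambda\subset Y$ of points at mutual distance at least $\varepsilon$. Every point of $Y$ is within $\varepsilon$ of $\Lambda$. Comparing volumes gives

$$
\#\{p\in\Lambda:|z-p|\le t\varepsilon\}\le(2t+1)^{2N}\qquad(z\in\mathbb C^N,\ t\ge0). \tag{2}
$$

For each $p\in\Lambda$, take $(a_p,b_p)$ in the unit ball of $\mathcal J=\mathbb C\oplus(\mathbb C^N)^*$. Define

$$
u_p=\frac{z-p}{\varepsilon},\qquad
\ell_p=a_p+b_p(u_p),\qquad
E_p=\exp\frac{\gamma_p(z-p)}{\varepsilon^2},\qquad
g=\sum_{p\in\Lambda}\ell_pE_p .
$$

The function $g$ is entire. By (1), $|E_p|\le e^{-c|u_p|^2}$ on $X$.

For a scalar or vector-valued function $h$, write

$$\nabla h=\varepsilon\,dh-\varepsilon^{-1}h\,\gamma .$$

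Put $\delta_p(z)=(\gamma_p-\gamma_z)/\varepsilon$. On $X$ we have $|\delta_p|\le C|u_p|$ and $|\varepsilon\,d\delta_p|\le C$. The product rule gives

$$\nabla(hE_p)=(\varepsilon\,dh+h\,\delta_p)E_p .$$

Hence the $\mathcal J$-valued function $j=(g,\nabla g)$ is the sum of the functions

$$
j_p=(\ell_p,\ b_p+\ell_p\delta_p)\,E_p . \tag{3}
$$

Applying the product rule again, we find on $X$ that

$$|j_p|+|\nabla j_p|\le C(1+|u_p|)^3e^{-c|u_p|^2}\le Ce^{-2|u_p|}.$$

By (2), $\sum_pe^{-|u_p|}\le C$. Therefore, for every choice of coefficients,

$$
\sum_{p:\ |z-p|\ge t\varepsilon}\big(|j_p(z)|+|\nabla j_p(z)|\big)\le Ce^{-t}
\qquad(z\in X,\ t\ge0). \tag{4}
$$

In particular $|j|+|\nabla j|\le C$ on $X$.

### Step 2. Reduction to finitely many test points

Let $Z$ be $K$ or $Y$, and write $\dim_{\mathbb R}Z=2r-1$. For $z\in Z$ define an orthogonal projection $\Pi^Z_z$ of $\mathcal J$, of complex rank $r$, by

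$$\Pi^K_z(a,b)=(a,0),\qquad \Pi^Y_z(a,b)=(a,\,b\circ\mathrm{pr}_z).$$

Here $\mathrm{pr}_z:\mathbb C^N\to\xi_z$ is the orthogonal projection. Set $s_Z=\Pi^Zj$. Since $\gamma$ vanishes on $\xi$,

$$
|s_K|=|g|,\qquad |s_Y|^2=|g|^2+\varepsilon^2\,\big|dg|_\xi\big|^2. \tag{5}
$$

On $TZ$, the form $\nabla s_Z=\Pi^Z\nabla j+\varepsilon(d\Pi^Z)j$ is bounded by $C$. Since $\gamma$ is purely imaginary on $TZ$, we have $\varepsilon\,d|s_Z|^2=2\operatorname{Re}\langle\nabla s_Z,s_Z\rangle$. So $|s_Z|$ is $(C/\varepsilon)$-Lipschitz along paths in $Z$. As $Z$ is a compact submanifold and $|s_Z|\le C$, it follows that

$$
\big|\,|s_Z(z)|-|s_Z(y)|\,\big|\le C|z-y|/\varepsilon\qquad(y,z\in Z). \tag{6}
$$

Let $R\ge1$, to be fixed below, and put $\eta=e^{-R}$. For $p\in\Lambda$ define

$$
Z_p=\{z\in Z:|z-p|\le\varepsilon\},\qquad
s_Z^p=\Pi^Z\sum_{q\in\Lambda:\ |q-p|\le R\varepsilon}j_q .
$$

The sets $Z_p$ cover $Z$. By (4) with $t=R-1$, we have $|s_Z-s_Z^p|\le C\eta$ on $Z_p$.

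Choose a maximal set $T_{Z,p}\subset Z_p$ of points at mutual distance at least $\eta\varepsilon$. Comparing volumes in $Z$ gives

$$
\#T_{Z,p}\le C\eta^{-(2r-1)}. \tag{7}
$$

Each $z\in Z_p$ is within $\eta\varepsilon$ of some $y\in T_{Z,p}$. By (6), there is a constant $L$ such that every such pair satisfies

$$
|s_Z(z)|\ge|s_Z^p(y)|-L\eta. \tag{8}
$$

### Step 3. Random coefficients

Choose the pairs $(a_p,b_p)$ independently and uniformly in the unit ball of $\mathcal J$. Let $A_p$ be the event that

$$|s_Z^p(y)|\le(L+1)\eta\quad\text{for some } Z\in\{K,Y\}\text{ and some }y\in T_{Z,p}.$$

Fix $Z$ and $y\in T_{Z,p}$, and condition on all coefficients except $(a_p,b_p)$. By (3), the linear map $(a_p,b_p)\mapsto j_p(y)$ consists of two shears,

$$(a_p,b_p)\mapsto(\ell_p,b_p)\mapsto(\ell_p,\,b_p+\ell_p\delta_p),$$

followed by multiplication by $E_p(y)$. Shears preserve volume. Also $|E_p(y)|\ge e^{-C}$ by (1), since $\rho(y)=0$ and $|y-p|\le\varepsilon$. Thus $j_p(y)$ has a probability density bounded by $C$ and supported in a ball of radius $C$.

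Its projection to the $2r$-dimensional real space $\operatorname{im}\Pi_y^Z$ therefore has density at most $C$. So does $s_Z^p(y)$, which is a translate of that projection. Hence

$$\Pr\big(|s_Z^p(y)|\le(L+1)\eta\big)\le C\eta^{2r}.$$

Summing over the test points and using (7), we get

$$\Pr(A_p)\le C\eta=Ce^{-R}.$$

The event $A_p$ depends only on the coefficients at points within $R\varepsilon$ of $p$. It is therefore independent of the family of all $A_q$ with $|q-p|>2R\varepsilon$. By (2), this family omits at most $(4R+1)^{2N}$ events. Fix $R$ so large that

$$e\cdot Ce^{-R}\cdot(4R+1)^{2N}\le1.$$

*This choice of $R$, and hence of $\eta$, does not depend on $\varepsilon$.* By the local lemma, for every $\varepsilon$ there are coefficients for which no $A_p$ occurs. For these coefficients, (8) gives

$$
|s_K|>\eta\ \text{ on }K,\qquad |s_Y|>\eta\ \text{ on }Y. \tag{9}
$$

### Step 4. Choice of the scale

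Put $f=g/\eta$. Condition (A) follows from (5) and (9).

By (4), $|g(z)|\le Ce^{-\operatorname{dist}(z,Y)/\varepsilon}$ on $X$. So for small $\varepsilon$ the set $X\cap\{|g|\ge\eta\}$ lies in $U$. On this set, since $\gamma(\nu)=1$,

$$
\Big|\varepsilon^2\,\frac{df(\nu)}{f}-1\Big|=\varepsilon\,\frac{|\nabla g(\nu)|}{|g|}\le\frac{C\varepsilon}{\eta}.
$$

For small $\varepsilon$ the right side is less than $1$, which proves (B). ∎

## 4. Proof of the Theorem

Let $f$ be adapted. By (A) and (B), all critical points of $f|_X$ and $f|_\Sigma$ lie in $\{|f|<1\}\setminus Y$.

By compactness, $f+b$ is adapted for every sufficiently small $b\in(\mathbb C^N)^*$. Linear forms restrict onto every cotangent space of $X$ and of $\Sigma$. So Sard's theorem shows that, for almost every $b$, the sections of $T^*X$, $T^*\Sigma$ and $T^*X|_\Sigma$ defined by $d(f+b)$ are transverse to zero. The last section then has no zeros, for dimension reasons. Replacing $f$ by $f+b$, we may assume that:

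- the critical points of $f|_X$ and of $f|_\Sigma$ are nondegenerate, and hence finite in number;
- no critical point of $f|_X$ lies on $\Sigma$.

Write $\theta=\arg f$ and $B=Y\cap f^{-1}(0)$, and let $\mathbb D$ be the closed unit disc. Set

$$
Y_0=Y\cap\{|f|\le1\},\qquad Y_1=Y\cap\{|f|\ge1\},\qquad M=X\cap\{|f|=1\}.
$$

### Step 1. The monodromy over the unit circle is positive

By (A), $f:Y_0\to\mathbb D$ is a proper submersion and $Y_0$ misses $\Sigma$. Ehresmann's theorem identifies $Y_0$ with $B\times\mathbb D$, with $f$ as the projection. By the same theorem, $f$ makes $(X,\Sigma)$ a bundle of pairs over $\mathbb D$ minus the critical values of $f|_X$ and $f|_\Sigma$. Its fibre is

$$(F,P)=\big(X\cap f^{-1}(1),\ \Sigma\cap f^{-1}(1)\big).$$

By the maximum principle, $F$ has no closed component.

Let $\varphi$ be the monodromy of $(F,P)$ around $\partial\mathbb D$, with $\partial F$ held fixed by the product structure on $Y_0$. It is a product of monodromies along loops that each encircle one critical value counterclockwise. Near a critical fibre, the family of pairs is trivial outside small neighbourhoods of the critical points. Hence $\varphi$ has one factor for each critical point $q$. There are two kinds.

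*Critical points of $f|_X$.* There are local holomorphic coordinates, on a neighbourhood missing $\Sigma$, in which $f=f(q)+x^2+y^2$. By Picard–Lefschetz [GS, §8.2], the factor is a positive Dehn twist along the vanishing cycle, a curve in $F\setminus P$.

This curve is homologically nontrivial in $F$. Otherwise it would bound a compact subsurface of the interior of $F$. The critical fibre is obtained from $F$ by collapsing its disjoint vanishing cycles to nodes. The subsurface would then become a compact complex curve without boundary in $\mathbb C^N$, contradicting the maximum principle.

*Critical points of $f|_\Sigma$.* Here $f|_X$ is a submersion, so we may take local coordinates $(x,y)$ with $y=f-f(q)$. The curve $\Sigma$ is the graph of a function of $x$ with a double zero. After a change of $x$, it is $\{y=x^2\}$. As $y$ circles $0$ counterclockwise, the marked points $\pm\sqrt y$ are exchanged by a counterclockwise half-turn. The factor is a positive half-twist.

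A conjugate of a positive half-twist is a positive half-twist. Using $DH=(DHD^{-1})D$, we move all half-twists to the left. This puts $\varphi$ in the form required in part 3.

### Step 2. This monodromy encodes $K$

On $X\cap\{|f|\ge1\}$, condition (B) allows us to define

$$v=\frac{f}{df(\nu)}\,\nu .$$

This vector field is tangent to $\Sigma$ and satisfies

$$df(v)=f,\qquad d\rho(v)=\operatorname{Re}\frac{f}{df(\nu)}>0 .$$

Along its trajectories, $\theta$ is constant, $\log|f|$ increases at unit speed, and $\rho$ strictly increases. Since $|f|$ is bounded on $X$, every maximal trajectory runs from $M$ to $Y_1$ in finite time, and it is transverse to both. The time is zero on $M\cap Y_1=\partial Y_0$.

The flow thus gives a diffeomorphism $M\to Y_1$ that preserves $\theta$, fixes the common boundary, and takes $M\cap\Sigma$ onto $K$. It preserves the orientations of $M$ and $Y_1$ as parts of the boundaries of $X\cap\{|f|\le1\}$ and $X$, because $v$ points outward along both.

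So $Y=Y_1\cup Y_0$ is the mapping torus of $\varphi$ with $B\times\mathbb D$ glued in, and $K$ is the suspension of $P$. In other words, $\theta$ is an open book and $K$ has pointed monodromy $\varphi$. Moreover, (B) gives

$$
d\theta(i\nu)=\operatorname{Re}\frac{df(\nu)}{f}>0\quad\text{on }Y_1. \tag{10}
$$

Hence $K$ is positively transverse to the pages. This proves parts 2 and 3.

### Step 3. The open book supports $\xi$

Along $B$, the map $df:\xi\to\mathbb C$ is a complex-linear isomorphism, so it preserves orientation. Hence $B$, oriented as the boundary of a page, is positively transverse to $\xi$.

Let $\tau$ be the tangent field of $B$ with $\alpha(\tau)=1$. The form $\iota_\tau d\alpha$ vanishes on $TB$. So there is a smooth function $h$ on $Y$ with $h=0$ and $dh=\iota_\tau d\alpha$ along $B$. The contact form $\beta=e^h\alpha$ then satisfies $\iota_\tau d\beta=0$, so its Reeb field $\zeta$ is tangent to $B$.

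Thus $df(\zeta)$ vanishes on $B$, where $f|_Y$ vanishes transversely. It follows that

$$d\theta(\zeta)=\operatorname{Im}\big(df(\zeta)/f\big)$$

is bounded on $Y\setminus B$.

The form $d|f|^2\wedge d\theta=i\,df\wedge d\bar f$ is smooth on all of $Y$. Define a function $m$ on $Y$ by

$$\beta\wedge d|f|^2\wedge d\theta=m\,\beta\wedge d\beta .$$

Since $df|_\xi$ is complex-linear, $m\ge0$, with equality exactly where $df|_\xi=0$. At such a point $|f|>1$ by (A), and $d\theta$ vanishes on $\xi$. By (10), $d\theta$ is then a positive multiple of $\beta$.

Consequently $d\theta(\zeta)>0$ on an open neighbourhood of $\{m=0\}$. Outside this neighbourhood, $m$ has a positive lower bound. So for a large constant $\lambda$ we have $d\theta(\zeta)+\lambda m>0$ throughout $Y\setminus B$. The contact form $\beta'=e^{-\lambda|f|^2}\beta$ satisfies

$$
d\theta\wedge d\beta'=e^{-\lambda|f|^2}\big(d\theta(\zeta)+\lambda m\big)\,\beta\wedge d\beta>0 .
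$$

Thus $d\beta'$ is a positive area form on the fibres of $\theta$, and $\beta'$ is positive on $B$. This proves part 1. ∎
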